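# Superlinear convection with large data: critical growth and the Lyapunov dimension of the drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for
$$-\operatorname{div}(M(x)\nabla u)+\mu u=-\operatorname{div}(h(u)E(x))+f(x)$$
and its parabolic version, with $h$ superlinear. For every smooth field $E$ of Morse–Smale type, in particular for the gradient of a generic potential, we find the exact growth exponent of $h$ below which bounded solutions exist for all data. It is an explicit function of the Kaplan–Yorke dimensions of the equilibria and periodic orbits of $E$. In dimension three and for $\mu=0$ the exponent plays no role: the problem is solvable for all data if and only if the flow of $E$ has no attractor. In higher dimension a saddle point alone can cause nonexistence of bounded solutions and finite time blow-up.

## 1. Introduction and main results

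We ask how fast $h$ may grow, for a given vector field $E$, if the problem
$$\begin{cases}-\operatorname{div}(M(x)\nabla u)+\mu u=-\operatorname{div}(h(u)E(x))+f(x)&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega\end{cases}\tag{1.1}$$
is to have a bounded solution for every bounded datum, however large. We ask the same about global existence for
$$\begin{cases}\partial_tu-\operatorname{div}(M(x)\nabla u)=-\operatorname{div}(h(u)E(x))+f(t,x)&\text{in }(0,\infty)\times\Omega,\\ u=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0 .\end{cases}\tag{1.2}$$

Here $\Omega\subset\mathbb R^N$, $N\ge2$, is a smooth bounded domain and $\mu\ge0$. The coefficients $M$ and $E$ are of class $C^2(\overline\Omega)$, and $M$ is symmetric and positive definite. Data and solutions are nonnegative, and solutions are meant in the usual finite energy sense. The function $h$ is locally Lipschitz on $[0,\infty)$, with $h(0)=0$. For large $s$ it is positive and $C^2$, and
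$$W(s):=\int_s^\infty\frac{dt}{h(t)}<\infty,\qquad q:=\lim_{s\to\infty}h'(s)W(s)<\infty .\tag{1.3}$$
One always has $q\ge1$. For $h(s)=s^{1+\theta}$ or $h(s)=s(1+s^\theta)$ one finds $q=1+1/\theta$. For $h(s)=e^s-1$ or $h(s)=e^{e^s}-e$ one finds $q=1$.

Boccardo, Buccheri and Cirmi [2] solved (1.1) for all data when the integral in (1.3) diverges, and also when $\mu>0$ and $h(s)=s^{1+\theta}$ with $\theta<1/N$. For faster growth they need small data, and their radial examples show that some restriction is necessary. These statements see $E$ only through a Lebesgue norm, so they describe the worst field of a class. They do not say which fields obstruct solvability, or at what growth. We answer this question in terms of the flow $\Phi_s$ of $E$.

A *critical element* is an equilibrium or a periodic orbit $\Gamma\subset\Omega$. Let $\tau$ be its period, with $\tau=1$ for an equilibrium. Its Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_N$ are the numbers $\tau^{-1}\log|\zeta|$, where $\zeta$ runs over the eigenvalues of $D\Phi_\tau(p)$, $p\in\Gamma$. It is *hyperbolic* if exactly $\dim\Gamma$ exponents vanish. It is *attracting* if it is hyperbolic and has no positive exponent.

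We say that $E$ is of *Morse–Smale type* if there are finitely many hyperbolic critical elements $\Gamma_1,\dots,\Gamma_m$ (possibly none) and a function $V\in C^1(\overline\Omega)$ such that
$$E\cdot\nabla V<0\quad\text{in }\overline\Omega\setminus(\Gamma_1\cup\dots\cup\Gamma_m).\tag{1.4}$$
This holds for $E=-\nabla V$ when $V$ is a Morse function without critical points on $\partial\Omega$, hence for an open dense set of potentials. By [19] it also holds for the restriction of a Morse–Smale field on the sphere whose critical elements avoid $\partial\Omega$. No condition is imposed on $\operatorname{div}E$ or on the direction of $E$ at the boundary.

Let $j\in\{0,\dots,N\}$ be the largest index with $\lambda_1+\dots+\lambda_j\ge0$. The *Kaplan–Yorke dimension* of $\Gamma$ is
$$D(\Gamma)=j+\frac{\lambda_1+\dots+\lambda_j}{|\lambda_{j+1}|}\qquad(D(\Gamma)=N\text{ if }j=N).\tag{1.5}$$
It equals $\dim\Gamma$ when $\Gamma$ is attracting, and it exceeds $1$ when $\lambda_1>0$. We set
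$$\nu(\Gamma)=\begin{cases}N-D(\Gamma)+2&\text{if }\Gamma\text{ is attracting},\\ N-D(\Gamma)&\text{otherwise.}\end{cases}\tag{1.6}$$

**Theorem 1.1.** *Assume (1.3).*

*(i) Let $E$ be of Morse–Smale type, with $2q>\nu(\Gamma)$ for every critical element. If $\mu=0$, assume also that no critical element is attracting. Then (1.1) has a unique bounded solution for every $0\le f\in L^\infty(\Omega)$.*

*(ii) Let $E$ be any $C^2$ field, with a critical element $\Gamma$ such that either $2q<\nu(\Gamma)$, or $\mu=0$ and $\Gamma$ is attracting. Then for every neighbourhood $U$ of $\Gamma$ there is $\lambda$ such that (1.1) has no bounded solution when $f\ge\lambda$ in $U$.*

The same numbers decide between global existence and blow-up.

**Theorem 1.2.** *Assume (1.3).*

*(i) Let $E$ be of Morse–Smale type, with $2q>\nu(\Gamma)$ for every critical element. For all bounded $u_0,f\ge0$, problem (1.2) has a unique global solution that is bounded on bounded time intervals. If no critical element is attracting, it is bounded uniformly in time. If in addition $f=f(x)$, it converges uniformly to the solution of (1.1) with $\mu=0$.*

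*(ii) Let $E$ be any $C^2$ field, with a critical element $\Gamma$ such that $2q<\nu(\Gamma)$. For every neighbourhood $U$ of $\Gamma$ there is $\lambda$ such that the solution of (1.2) blows up in finite time when $u_0\ge\lambda$ in $U$, even if $f=0$.*

Take $h(s)=s^{1+\theta}$ and $E$ of Morse–Smale type. Then the critical exponent for (1.2), and for (1.1) with $\mu>0$, is $\theta_c(E)=\min_\Gamma\theta_c(\Gamma)$, where
$$\theta_c(\Gamma)=\begin{cases}2/N&\text{for an attracting equilibrium},\\ 2/(N-1)&\text{for an attracting periodic orbit},\\ 2/(N-2-D(\Gamma))^+&\text{otherwise.}\end{cases}$$
Here $2/0=\infty$. For (1.1) with $\mu=0$, the first two values are replaced by $0$. The exponent does not depend on $M$.

For example, let $\Omega$ be a ball centred at the origin and $E=(\alpha x_1,-x_2,\dots,-x_N)$ with $0<\alpha<N-1$. The divergence is negative, which is the unfavourable sign, but almost every orbit leaves $\Omega$. Here $D=1+\alpha$. If $\alpha\ge N-3$, every $\theta$ is allowed. If $\alpha<N-3$, then
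$$\theta_c=\frac2{N-3-\alpha}.$$
So the critical exponent varies continuously with the field, and from dimension four on a saddle can produce blow-up.

If $N\le3$ and $\lambda_1>0$, then $\nu(\Gamma)<2\le2q$. This gives a characterization in which $h$ does not appear.

**Corollary 1.3.** *Let $N\le3$ and $\mu=0$. Let $h$ satisfy (1.3) and let $E$ be of Morse–Smale type. The following are equivalent:*

*(a) problem (1.1) has a bounded solution for every $0\le f\in L^\infty(\Omega)$;*

*(b) for every such $f$, the equation in (1.1) has a distributional solution $u\ge0$ with $u,h(u)\in L^1_{\rm loc}(\Omega)$;*

*(c) $E$ has no attracting equilibrium and no attracting periodic orbit.*

The Kaplan–Yorke dimension enters through the identity
$$N-D(\Gamma)=\sup_{\sigma>0}\ \frac1\sigma\sum_{j=1}^N\min\{-\lambda_j,\sigma\}.\tag{1.7}$$
To check it, note that
$$N-\frac1\sigma\sum_j\min\{-\lambda_j,\sigma\}=\max_{0\le i\le N}\Big(i+\frac{\lambda_1+\dots+\lambda_i}\sigma\Big).$$
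This is convex in $1/\sigma$. With $j$ as in (1.5), its infimum is reached at $\sigma=|\lambda_{j+1}|$, or as $\sigma\to\infty$ if $j=N$.

The following heuristic explains the theorems. Put $w=W(u)$. Where $u$ is large, the density $h(u)\approx w^{-q}$ is transported by $\Phi_s$, and it diffuses over a length $\sqrt w$ in a unit of flow time. Suppose this length shrinks like $e^{-\sigma s}$. The density must then grow at rate $2q\sigma$. The flow can compress the $j$-th direction only at rate $\min\{-\lambda_j,\sigma\}$, since diffusion undoes any faster compression. By (1.7), the required growth is impossible when $2q>N-D(\Gamma)$.

The main difficulty is to turn this into an a priori estimate. Diffusion acts in different directions at different scales, and we know no single barrier that captures this. We argue instead by induction on the Lyapunov spectrum. A bound on the growth of $u$ along the flow forces its high level sets to be thin in the most contracting directions. Thinness allows comparison with an explicit paraboloid, which improves the growth bound. After finitely many steps no growth is left.

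Our results do not cover the borderline case $2q=\nu(\Gamma)$, and parts (i) do not cover chaotic flows. We do not decide whether unbounded solutions exist beyond the threshold of a saddle. Unlike [2], we need smooth coefficients.

### 1.1. Bibliographic background

Problem (1.2) with rough coefficients is studied by Buccheri, Farroni and Zecca [4]. They obtain global solutions for $\theta\le1/N$ and local ones for larger $\theta$. On the line, Bianchini and Leccese [1] found the critical exponents for drifts that lie in a Lorentz space or have their derivative in one. For constant $E$ no growth condition is needed [3].

The field $E=-x$ gives the Kaniadakis–Quarati model for bosons and its variants. There the exponent $2/N$ is well known; see [5, 6, 13, 20]. We do not claim that value as new. Our nonexistence proof at attracting elements adapts the moment arguments of Toscani [20] and of [2]. To our knowledge, the threshold at non-attracting elements and the existence theory for general Morse–Smale fields are new.

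The dimension (1.5) was introduced in [14]. Its use in covering arguments goes back to Douady and Oesterlé [8]. Linear diffusion with small noise near a hyperbolic point was analysed by Kifer [15].

Several of our tools come from nonlinear diffusion. Solutions of the porous medium and fast diffusion equations with quadratic pressure are described by Denzler and McCann [7], and Lemma 2.1 is a version of them with a linear drift. Barriers carried along streamlines appear in [16]. Lemma 2.5 is a relative of the local bounds of Herrero and Pierre [12]. The number $q$ is borrowed from semilinear theory [9, 10]. Lemma 2.9 uses the classical invariant cone technique of hyperbolic dynamics.

## 2. Proof of the results

We extend $h$ by zero to negative values. We extend $M$ to a uniformly positive $C^2$ matrix on $\mathbb R^N$, and $E$ to a compactly supported $C^2$ field. We write
$$\mathcal Lu=-\operatorname{div}(M\nabla u)+\operatorname{div}(h(u)E).$$
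The letters $c,C$ denote positive constants that may change from line to line. Fix $\Lambda_0$ such that $h$ is $C^2$, $h>0$ and $h'>0$ on $[\Lambda_0,\infty)$.

We use three standard facts.

1. Bounded weak sub- and supersolutions of (1.1) or (1.2) are ordered if they are ordered on the (parabolic) boundary. The proofs in [2, Theorem 2.2] and [4, Section 3] test with a truncation of the positive part of the difference. For bounded functions they use only that $h$ is locally Lipschitz. The same test gives $\mu\|u\|_1\le\|f\|_1$ for (1.1), and $\|u(t)\|_1\le\|u_0\|_1+\int_0^t\|f\|_1$ for (1.2).

2. If $h$ is replaced by $h(\min\{s,n\})$, both problems have a unique solution, with $L^\infty$ and Hölder estimates [11, 17]. Hence a bounded nonnegative supersolution yields a bounded solution. Also, (1.2) has a maximal solution on an interval $[0,T^*)$, and it is unbounded if $T^*<\infty$. This is what we mean by blow-up.

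3. If $f$ is smooth, bounded solutions are classical where $u>\Lambda_0$, by Schauder theory.

Since $hW>0$ and $(hW)'\to q-1$, we have $q\ge1$. In the variable $w=W(s)$ we have $d\log h/d\log w\to-q$ and $ds=-h\,dw$. Therefore
$$h(s)=w^{-q+o(1)},\qquad s=w^{1-q+o(1)}\qquad\text{as }s\to\infty .\tag{2.1}$$
In particular $s/h(s)\to0$. Moreover $h(s)\ge s^{1+\theta}$ for large $s$ whenever $\theta>0$ and $1+1/\theta>q$.

Where $u>\Lambda_0$, put $w=W(u)$ and $q(w)=h'(u)w$, so that $q(w)\to q$ as $w\to0$. Since $\mathcal Lu=\operatorname{div}\big(h(u)(E+M\nabla w)\big)$, we obtain
$$\mathcal Nw:=(E+M\nabla w)\cdot\nabla w-\frac w{q(w)}\operatorname{div}(E+M\nabla w)=-\frac{w}{q(w)}\,\frac{\mathcal Lu}{h(u)} .\tag{2.2}$$
An upper bound for $u$ is the same as a positive lower bound for $w$.

### 2.1. Paraboloids along an orbit

Fix $p\in\mathbb R^N$ and set
$$\gamma(s)=\Phi_s(p),\qquad A(s)=DE(\gamma(s)),\qquad M(s)=M(\gamma(s)),\qquad X(s)=D\Phi_s(p).$$
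Freezing the coefficients of $\mathcal N$ in the moving frame $y=x-\gamma(s)$ gives the operator
$$\mathcal Pz=\partial_sz+(A(s)y+M(s)\nabla z)\cdot\nabla z-\frac zq\operatorname{tr}\big(A(s)+M(s)D^2z\big).$$
The variable $s$ is the time of the flow, not the time $t$ of (1.2). A *paraboloid* is a function
$$z(s,y)=a(s)+\tfrac12Q(s)y\cdot y,$$
with $a>0$ and $Q\ge0$ symmetric, both of class $C^1$.

**Lemma 2.1.** *Let $B$ be an $N\times N$ matrix and let $a>0$ be a $C^1$ function with $a(0)=1$. Put*
$$Y=BX^{-1},\qquad G(s)=I+2\int_0^saYMY^T\,dr,\qquad Q=aY^TG^{-1}Y .\tag{2.3}$$
*Then $Q(0)=B^TB$, and*
$$\dot Q=\frac{\dot a}aQ-A^TQ-QA-2QMQ,\tag{2.4}$$
$$\mathcal Pz=\Big(\frac{\dot a}a-\frac1q\operatorname{tr}(A+MQ)\Big)z=\frac z{2q}\,\frac d{ds}\log\frac{a^{2q}}{(\det X)^2\det G}.\tag{2.5}$$

*Proof.* Differentiating (2.3) and using $\dot Y=-YA$ gives (2.4). Inserting (2.4) in $\mathcal Pz$ gives the first equality in (2.5). The second follows from $\operatorname{tr}A=(\log\det X)'$ and $2\operatorname{tr}(MQ)=(\log\det G)'$. ∎

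The *exact paraboloid generated by $B$* is obtained by imposing
$$a^{2q}=(\det X)^2\det G .\tag{2.6}$$
This turns (2.3) into an ordinary differential equation for $G$, and gives $\mathcal Pz=0$. Let $[0,s^*)$ be the maximal interval of existence. The matrix $G\ge I$ is nondecreasing, so $\det G\to\infty$ at $s^*$ if $s^*<\infty$.

From now on in this subsection, $p$ lies on a critical element $\Gamma$. Let $b_1\ge\dots\ge b_N$ be the numbers $-\lambda_j$ in decreasing order, and set
$$g(\sigma)=\sum_{j=1}^N\min\{b_j,\sigma\}-2q\sigma .$$
We call $k\in\{0,\dots,N-1\}$ a *gap* if $k=0$ or $b_k>\max\{b_{k+1},0\}$. Given a gap, let $\Pi=\Pi_p$ be the spectral projection of $X(\tau)$ associated with its $k$ eigenvalues of smallest modulus. It depends continuously on $p$, and $\Pi_pE(p)=0$.

Floquet theory gives the following bounds for every $\varepsilon>0$ and $0\le r\le s$, uniformly in $p\in\Gamma$:

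- $c\le e^{(b_1+\dots+b_N)s}\det X(s)\le C$;
- for $j\le k$, the $j$-th largest singular value of $\Pi X(s)^{-1}$ lies between $ce^{(b_j-\varepsilon)s}$ and $Ce^{(b_j+\varepsilon)s}$, and the other singular values vanish;
- $|X(s)\Pi X(r)^{-1}|\le Ce^{-(b_k-\varepsilon)(s-r)}$ if $k\ge1$, and $|(I-\Pi)X(s)^{-1}|\le Ce^{(b_{k+1}+\varepsilon)s}$.

We also have $Y(r)=Y(s)X(s)X(r)^{-1}$, and $X(s)X(r)^{-1}$ has a bounded inverse for $|s-r|\le\tau$. Hence
$$G(s)\ge I+c_0\Big(\min_{[s-\tau,s]}a\Big)Y(s)Y(s)^T\qquad\text{for }s\ge\tau,\tag{2.7}$$
where $c_0>0$ does not depend on $B$, $a$, $p$ or $s$.

The next two lemmas provide the barriers for existence and for nonexistence.

**Lemma 2.2.** *Assume $\lambda_1>0$ and $2q>N-D(\Gamma)$. Let $k$ be a gap and $K>0$. There is $\sigma<\max\{b_{k+1},0\}$ with the following property. For all large $T$ and all $p\in\Gamma$, there is a paraboloid on $[0,T]$ such that*
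$$\mathcal Pz\le0,\qquad z(0,y)=1+K^{-2}|\Pi_py|^2,\qquad a(T)>2e^{-2\sigma T}.$$

*Proof.* We have $g(0)<0$ because $\lambda_1>0$. By (1.7), $g(\sigma)\le-(2q-N+D(\Gamma))\sigma$ for $\sigma>0$. So $g\le-\kappa$ on $[0,\infty)$ for some $\kappa>0$.

Put $\beta=\max\{b_{k+1},0\}$, and take the exact paraboloid generated by $B=\sqrt2K^{-1}\Pi$. Since $\det G\ge1$, the bound
$$a(s)\ge ce^{-2\sigma s}\qquad\text{on }[0,s^*)\tag{2.8}$$
holds with $\sigma=\sum_jb_j/(2q)$.

Suppose that (2.8) holds with some $\sigma\ge\beta$. By (2.7) and the bounds on the singular values,
$$\det G(s)\ge c\exp\Big(2s\sum_{j\le k}(b_j-\sigma)^+-\kappa s\Big).$$
Since $\sigma\ge b_{k+1}$, identity (2.6) gives
$$\big(a(s)e^{2\sigma s}\big)^{2q}\ge ce^{-2sg(\sigma)-\kappa s}\ge ce^{\kappa s}.$$
So (2.8) holds with $\sigma-\kappa/(4q)$ in place of $\sigma$. After finitely many steps it holds with some $\sigma_1<\beta$, and with a constant independent of $p$. Fix $\sigma\in(\sigma_1,\beta)$. If $T$ is large and $T<s^*$, the exact paraboloid has the required properties.

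If $s^*\le T$, we replace (2.6) by
$$a=(\det X)^{1/q}\,\chi\big((\det G)^{1/(2q)}\big).$$
Here $\chi$ is smooth, bounded, nondecreasing and concave, with $\chi(t)=t$ on $[0,L]$ and $L>1$. The new solution is global. It satisfies $\mathcal Pz\le0$ by (2.5), because $\chi(t)/t$ is nonincreasing. It agrees with the exact solution until $(\det G)^{1/(2q)}$ reaches $L$, which happens before time $T$. Thus $a(T)\ge L(\det X(T))^{1/q}$, and it is enough to take $L$ large. ∎

**Lemma 2.3.** *Assume $2q<N-D(\Gamma)$. There are $T\in\tau\mathbb N$, $\kappa>0$ and a paraboloid on $[0,T]$ such that*
$$\mathcal Pz=\kappa z,\qquad Q>0,\qquad a(T)\le\tfrac12a(0),\qquad Q(T)\le\tfrac12Q(0).$$

*Proof.* The function $g$ is concave and tends to $-\infty$. By (1.7) it is positive somewhere in $(0,\infty)$. Take $\sigma>0$ slightly smaller than its largest zero and different from every $b_j$. Let $k$ be the number of indices with $b_j>\sigma$. Then $g(\sigma)>0$ and $g'(\sigma)=k-2q<0$. In particular $k<2q<N$, and $k$ is a gap. Consider the exact paraboloid generated by $B=K\Pi$, where $K^2=8/c_0$.

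**Step 1: decay of $a$.** Let $Z(s)=\max_{r\le s}a(r)e^{2\sigma r}\ge1$. We have $Y(r)=Y(s)X(s)\Pi X(r)^{-1}$, and $b_k>\sigma$ if $k\ge1$. Hence
$$G(s)\le I+CZ(s)e^{-2\sigma s}Y(s)Y(s)^T .$$
Since $Y$ has rank $k$, identity (2.6) gives, for small $\varepsilon$,
$$\big(a(s)e^{2\sigma s}\big)^{2q}\le CZ(s)^ke^{-2sg(\sigma)+\varepsilon s}\le CZ(s)^k .$$
Thus $Z^{2q}\le CZ^k$, and $Z$ is bounded because $k<2q$. Therefore $s^*=\infty$ and $a(s)\le Ce^{-2\sigma s}$.

**Step 2: choice of $T$.** We need a time $T\in\tau\mathbb N$ at which $a$ is not much larger than on $[T-\tau,T]$. Since $a\to0$, there are arbitrarily large $T\in\tau\mathbb N$ with $a(T)\le a(T-\tau)$. By (2.5), $\dot a/a\ge q^{-1}\operatorname{tr}A$. So for such $T$ we have $a\ge c_1a(T)$ on $[T-\tau,T]$, with $c_1\in(0,1]$ depending only on $E$, $q$ and $\tau$. As $c_1$ does not depend on $K$, we may decrease $c_0$ at the outset so that (2.7) gives
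$$G(T)\ge I+c_0a(T)Y(T)Y(T)^T .$$
By (2.3), this implies $Q(T)\le c_0^{-1}I=\frac18K^2I$. Since $\sigma>\max\{b_{k+1},0\}$, we can fix such a $T$ so large that
$$a(T)<\tfrac12,\qquad a(T)|X(T)^{-1}y|^2\le\tfrac18|y|^2\quad\text{for }y\in\ker\Pi .$$

**Step 3: perturbation.** We now solve (2.4) together with
$$\frac{\dot a}a=\kappa+\frac1q\operatorname{tr}(A+MQ),\qquad a(0)=1,\qquad Q(0)y\cdot y=K^2|\Pi y|^2+\eta|y-\Pi y|^2 .$$
For $\kappa=\eta=0$ this is the previous solution. For small $\kappa,\eta>0$, continuous dependence gives a solution on $[0,T]$ with $a(T)\le\frac12$, with $Q(T)\le\frac14K^2I$, and with $a(T)|X(T)^{-1}y|^2\le\frac14|y|^2$ on $\ker\Pi$. It satisfies $\mathcal Pz=\kappa z$.

By uniqueness for (2.4), $Q$ is given by (2.3) with $B=Q(0)^{1/2}$. Hence $0<Q\le aX^{-T}Q(0)X^{-1}$. Write $y=y'+y''$ with $y'=\Pi y$, and recall that $X(T)$ preserves $\ker\Pi$. Then
$$Q(T)y\cdot y\le2Q(T)y'\cdot y'+2Q(T)y''\cdot y''\le\tfrac12K^2|y'|^2+\tfrac12\eta|y''|^2=\tfrac12Q(0)y\cdot y .\qquad∎$$

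### 2.2. The a priori estimate

The existence statements rest on the following bound for subsolutions.

**Proposition 2.4.** *Let $E$ be of Morse–Smale type, with $2q>\nu(\Gamma)$ for every critical element. Fix $F\ge0$ and $\Lambda\ge\Lambda_0$. Let $0\le u_n\in C(\overline\Omega)$ satisfy $u_n\le\Lambda$ on $\partial\Omega$. Assume that $u_n$ is $C^2$ in $\{u_n>\Lambda\}$ and that $\mathcal Lu_n\le F$ there. If some critical element is attracting, assume also that $\{u_n\}$ is bounded in $L^1(\Omega)$. Then $\{u_n\}$ is bounded in $L^\infty(\Omega)$.*

We argue by contradiction, and assume throughout this subsection that $\max u_n\to\infty$. Put $w_n=W(\max\{u_n,\Lambda\})$ in $\Omega$ and $w_n=W(\Lambda)$ outside. Each $w_n$ is continuous on $\mathbb R^N$ and has a positive infimum. Where $w_n<W(\Lambda)$, identity (2.2) gives
$$\mathcal Nw_n\ge-o(w_n)\qquad\text{as }w_n\to0,\text{ uniformly in }n.\tag{2.9}$$

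**Lemma 2.5.** *Let $z$ be a paraboloid along the orbit of $p\in\mathbb R^N$, with $\mathcal Pz\le0$ on $[0,T]$. Along a subsequence, let $x_n\to p$ and $\delta_n\to0^+$, and put*
$$z_n(s,y)=\delta_n^{-1}w_n\big(\Phi_s(x_n)+\sqrt{\delta_n}\,y\big).$$
*Suppose that $\liminf z_n(0,y_n)\ge z(0,y)$ whenever $y_n\to y$. Then $\liminf z_n(T,y_n)\ge a(T)$ for every bounded sequence $y_n$.*

*In particular, if $z_n(0,y_n)\to\infty$ for every bounded sequence $y_n$, then $z_n(T,0)\to\infty$.*

*Proof.* Let $\langle y\rangle^2=1+|y|^2$, $\psi=e^{Ls}\langle y\rangle^4$ and $\tilde z=z-\eta\psi$, with $L,\eta>0$. The set $\mathcal K=\{\tilde z\ge0\}\subset[0,T]\times\mathbb R^N$ is compact. On $\mathcal K$ we have
$$\eta\psi+\tilde z\le C\langle y\rangle^2,\qquad|\nabla z|\le C\langle y\rangle,\qquad\langle y\rangle|\nabla\psi|+\langle y\rangle^2|D^2\psi|\le C\psi ,$$
with $C$ independent of $L$ and $\eta$. Expanding $\mathcal P\tilde z$ gives $\mathcal P\tilde z\le\mathcal Pz-(L-C)\eta\psi$ on $\mathcal K$. We fix $L$, independently of $\eta$, so that $\mathcal P\tilde z\le-\eta$ on $\mathcal K$.

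For large $n$ we have $z_n>\tilde z$ at $s=0$. We claim that this persists up to $s=T$. If not, there is a first contact point $(s,y)\in\mathcal K$, with $s>0$. At the corresponding point $x=\Phi_s(x_n)+\sqrt{\delta_n}y$ we have $w_n=O(\delta_n)$, so (2.9) applies. Moreover
$$\nabla w_n=\sqrt{\delta_n}\,\nabla\tilde z,\qquad D^2w_n\ge D^2\tilde z,\qquad\delta_n^{-1}E(\Phi_s(x_n))\cdot\nabla w_n=\partial_sz_n\le\partial_s\tilde z .$$
We also have $E(x)-E(\Phi_s(x_n))=\sqrt{\delta_n}\,(A(s)y+o(1))$. It follows that
$$\delta_n^{-1}\mathcal Nw_n(x)\le\mathcal P\tilde z(s,y)+o(1)\le-\eta+o(1),$$
which contradicts (2.9) for large $n$. This proves the claim, and we let $\eta\to0$.

For the last assertion, use $Q=0$ and $a=K(\det X)^{1/q}$, with $K$ arbitrarily large. ∎

Let $S$ be the set of points $x$ such that, along a subsequence, $x_n\to x$ and $w_n(x_n)\to0$. It is a nonempty compact subset of $\overline\Omega$.

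**Lemma 2.6.** *We have $\Phi_{-T}(S)\subset S$ for all $T>0$. Every maximum point of $V$ on $S$ lies on a critical element contained in $S$.*

*Proof.* Let $x_n\to x$ with $\delta_n=w_n(x_n)\to0$. If $\Phi_{-T}(x)\notin S$, then $w_n\ge c$ near $\Phi_{-T}(x)$ for large $n$. Lemma 2.5, with base points $\Phi_{-T}(x_n)$, gives $w_n(x_n)/\delta_n\to\infty$, which is absurd. The second assertion follows from the first and from (1.4). ∎

By (1.4) and continuity, $V$ is constant on each critical element. Fix a critical element $\Gamma\subset S$ with $V(\Gamma)=V_0:=\max_SV$, and put $d(x)=\operatorname{dist}(x,\Gamma)$.

**Lemma 2.7.** *$\Gamma$ is not attracting.*

*Proof.* Suppose it is. Then $V>V_0$ in $U\setminus\Gamma$ for a small closed neighbourhood $U$ of $\Gamma$, so $S\cap U=\Gamma$. Along a subsequence, $\max_Uu_n\to\infty$, and the maximum is attained at points $x_n$ with $d(x_n)\to0$. Set $\delta_n=w_n(x_n)$ and, in $U$,
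$$v_n=\Big(\frac{h(\max\{u_n,\Lambda\})}{h(u_n(x_n))}-\frac12\Big)^+\in\big[0,\tfrac12\big].$$
Recall that $d\log h/d\log w\to-q$. So on $\{v_n>0\}$, both $w_n$ and $\omega_n:=1/h'(u_n)$ are comparable to $\delta_n$. Put $\omega_n=\delta_n$ elsewhere. From $\mathcal Lu_n\le F$ we get, in the weak sense,
$$-\operatorname{div}(\omega_nM\nabla v_n)+E\cdot\nabla v_n\le C .$$

Consider $\tilde v(s,y)=v_n(\Phi_s(x_n)+\sqrt{\delta_n}y)$ on $(-1,0]\times B_1$. It is a subsolution of a uniformly parabolic equation in divergence form, with drift and right-hand side bounded independently of $n$. The local maximum principle [18, Theorem 6.17] gives
$$\tfrac12=\tilde v(0,0)\le C\Big(r^{-N-2}\int_{-r^2}^0\int_{B_r}\tilde v^2\Big)^{1/2}+Cr^2 .$$
Fixing $r$ small, we obtain
$$\int_{-r^2}^0\big|\{v_n>0\}\cap B(\Phi_s(x_n),\sqrt{\delta_n})\big|\,ds\ge c\,\delta_n^{N/2}.$$

If $\Gamma$ is periodic, then $E\ne0$ near $\Gamma$, and a given point belongs to these balls only for a set of times of measure $O(\sqrt{\delta_n})$. So in both cases $|\{v_n>0\}|\ge c\,\delta_n^{(N-\dim\Gamma)/2}$. By (2.1),
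$$\int_\Omega u_n\ge\delta_n^{(N-\dim\Gamma)/2+1-q+o(1)}=\delta_n^{(\nu(\Gamma)-2q)/2+o(1)}\to\infty .$$
This contradicts the $L^1$ bound. ∎

Hence $\lambda_1>0$ and $2q>N-D(\Gamma)$. We now set up the induction. Given $T$, $R$ and $\sigma$, we call $x'$ a *predecessor* of $x$ for $w_n$ if
$$|x'-\Phi_{-T}(x)|\le R\sqrt{w_n(x)}\qquad\text{and}\qquad w_n(x')\le e^{2\sigma T}w_n(x).$$
For $\sigma\in\mathbb R$ and for a gap $k$, consider the following two properties.

**$(A_\sigma)$** For every large $T\in\tau\mathbb N$ there are $R$ and $\varepsilon_0>0$ such that, for large $n$, every $x$ with $d(x)\le\varepsilon_0$ and $w_n(x)\le\varepsilon_0$ has a predecessor.

**$(B_k)$** There is $K>0$ such that $|\Pi_py|\le K$ whenever, along a subsequence,
$$x_n,x_n'\to p\in\Gamma,\qquad\max\{w_n(x_n),w_n(x_n')\}\le\delta_n\to0,\qquad\frac{x_n'-x_n}{\sqrt{\delta_n}}\to y .$$

The first property bounds the growth of $u_n$ along the flow. The second says that the high level sets of $u_n$ are thin in the $k$ most contracting directions. Note that $(B_0)$ is trivially true.

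**Lemma 2.8.** *Assume $(A_\sigma)$, and fix $T$ and $R$ as there. For every small $\varepsilon>0$ there are $\varepsilon'\in(0,\varepsilon]$ and an open set $O$, with $\Gamma\subset O\subset\{d<\varepsilon\}$, such that for large $n$ every $x\in O$ with $w_n(x)\le\varepsilon'$ has a predecessor in $O$.*

*Proof.* Let $U\subset\Omega$ be a closed neighbourhood of $\Gamma$ that meets no other critical element. Take $\varepsilon\le\varepsilon_0$ so small that $\{d\le\varepsilon\}$ and its image under $\Phi_{-T}$ lie in $U$. By Lemma 2.6, $S\cap U\cap\{V\ge V_0\}=\Gamma$. So for small $\eta>0$,
$$S\cap U\cap\{V\ge V_0-\eta\}\subset\{d<\varepsilon\}.$$
Put $O=\{d<\varepsilon,\ V>V_0-\eta\}$.

Let $x\in S\cap\overline O$. Then $\Phi_{-T}(x)\in S\cap U$. Either $x\in\Gamma$, or $V(\Phi_{-T}(x))>V(x)\ge V_0-\eta$ by (1.4). In both cases $\Phi_{-T}(x)\in O$.

If the lemma failed, there would be a subsequence and points $x_n\in O$, with $w_n(x_n)\to0$, whose predecessors lie outside $O$. We may assume $x_n\to x\in S\cap\overline O$. The predecessors then converge to $\Phi_{-T}(x)\in O$, a contradiction. ∎

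**Lemma 2.9.** *If $k\ge1$ is a gap and $(A_\sigma)$ holds for some $\sigma<b_k$, then $(B_k)$ holds.*

*Proof.* Increasing $\sigma$ preserves $(A_\sigma)$, so we may assume $\sigma\ge0$. Choose $b$ with $\max\{\sigma,b_{k+1}\}<b<b_k$. Fix $T\in\tau\mathbb N$ so large that $\Theta=e^{bT}\ge8e^{\sigma T}$ and that, for all $p\in\Gamma$, the matrix $L_p=D\Phi_{-T}(p)$ satisfies
$$|L_pv|\ge\Theta|v|\ \text{ on }\operatorname{ran}\Pi_p,\qquad|L_pv|\le\tfrac18\Theta|v|\ \text{ on }\ker\Pi_p .$$
Recall that $L_p$ commutes with $\Pi_p$. Let $R$ be given by $(A_\sigma)$, and put $K=2R\max_{p\in\Gamma}(1+|\Pi_p|)$.

Suppose that $x_n,x_n',\delta_n,p,y$ are as in $(B_k)$, but $|\Pi_py|>K$. Choose $K_1\ge1$ with $|y-\Pi_py|<K_1|\Pi_py|$. Let $r>0$ be small, and take $O$ and $\varepsilon'$ from Lemma 2.8 with $\varepsilon=r^2$. Finally fix $n$ large.

Starting from $\xi_0=x_n$ and $\xi_0'=x_n'$, we take successive predecessors $\xi_i,\xi_i'\in O$. At these points $w_n\le\rho_i^2$, where $\rho_i=e^{\sigma Ti}\sqrt{\delta_n}$. Let $p_i\in\Gamma$ be the point nearest to $\xi_i$, and put
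$$v_i=\xi_i'-\xi_i,\qquad\alpha_i=|\Pi_{p_i}v_i|,\qquad\beta_i=|v_i-\Pi_{p_i}v_i| .$$
We claim that the construction continues as long as $|v_i|\le r$, and that at every step
$$\alpha_i\ge6^iK\rho_i,\qquad\beta_i\le K_1\alpha_i .\tag{2.10}$$

For $i=0$, (2.10) holds because $n$ is large. Assume (2.10) and $|v_i|\le r$. Then
$$\rho_i\le\min\{e^{\sigma Ti}\sqrt{\delta_n},\ Cr6^{-i}\}.$$
The right-hand side tends to zero as $n\to\infty$, uniformly in $i$. So $\rho_i^2\le\varepsilon'$, and the next predecessors exist. Since $\Phi_{-T}(p_i)=p_i$, we have $|p_{i+1}-p_i|\le Cr$ and
$$|v_{i+1}-L_{p_i}v_i|\le Cr|v_i|+2R\rho_i .\tag{2.11}$$
Consequently, with $o(1)\to0$ as $r\to0$,
$$\alpha_{i+1}\ge\Theta\alpha_i-o(1)(\alpha_i+\beta_i)-K\rho_i,\qquad\beta_{i+1}\le\tfrac18\Theta\beta_i+o(1)(\alpha_i+\beta_i)+K\rho_i .$$
For small $r$, (2.10) shows that the last two terms add up to at most $2\alpha_i\le\frac14\Theta\alpha_i$. Thus
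$$\alpha_{i+1}\ge\tfrac34\Theta\alpha_i\ge6e^{\sigma T}\alpha_i,\qquad\beta_{i+1}\le\tfrac38\Theta K_1\alpha_i\le K_1\alpha_{i+1}.$$
This proves the claim.

By (2.10) there is a first index $l$ with $|v_l|>r$. By (2.10) and (2.11), $|v_l|\le Cr$, with $C$ independent of $r$. Both $\xi_l$ and $\xi_l'$ lie within distance $r^2$ of $\Gamma$. If $\Gamma$ is a point, this is impossible for small $r$. If $\Gamma$ is periodic, then $v_l$ lies within distance $Cr^2$ of the tangent line $\mathbb RE(p_l)\subset\ker\Pi_{p_l}$. So $\alpha_l\le Cr^2$. For small $r$ this contradicts $r<\alpha_l+\beta_l\le(1+K_1)\alpha_l$. ∎

**Lemma 2.10.** *If $k$ is a gap and $(B_k)$ holds, then $(A_\sigma)$ holds for some $\sigma<\max\{b_{k+1},0\}$.*

*Proof.* Let $K$ be the constant in $(B_k)$. Take $\sigma$ from Lemma 2.2, applied with $2K$ in place of $K$. Let $T\in\tau\mathbb N$ be large, and suppose that $(A_\sigma)$ fails for this $T$. Then, along a subsequence, there are $R_n\to\infty$ and $x_n\to p\in\Gamma$ such that $w_n(x_n)\to0$ and $x_n$ has no predecessor with $R=R_n$.

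Put $\delta_n=\frac12e^{2\sigma T}w_n(x_n)$ and $\xi_n=\Phi_{-T}(x_n)$, so that $\xi_n\to p$. Define
$$m=\inf\Big\{\liminf_n\ \delta_n^{-1}w_n(\xi_n+\sqrt{\delta_n}\,y_n)\ :\ y_n\text{ bounded}\Big\}.$$
The absence of predecessors gives $m\ge2$. The last assertion of Lemma 2.5 gives $m<\infty$. Passing to a subsequence, we find points $\xi_n'=\xi_n+O(\sqrt{\delta_n})$ with $w_n(\xi_n')\le2m\delta_n$.

Let $y_n\to y$, and put
$$\ell=\liminf\delta_n^{-1}w_n(\xi_n'+\sqrt{\delta_n}\,y_n)\ge m .$$
If $\ell<\infty$, we apply $(B_k)$ to the points $\xi_n'$ and $\xi_n'+\sqrt{\delta_n}y_n$, at the level $2\ell\delta_n$. This gives $|\Pi_py|^2\le2\ell K^2$. Since $\ell\ge2$, in every case
$$\ell\ge1+(2K)^{-2}|\Pi_py|^2 .$$

So Lemma 2.5 applies, with base points $\xi_n'$, to the paraboloid of Lemma 2.2. Since $x_n=\Phi_T(\xi_n')+O(\sqrt{\delta_n})$, it yields
$$2e^{-2\sigma T}=\lim\delta_n^{-1}w_n(x_n)\ge a(T)>2e^{-2\sigma T},$$
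a contradiction. ∎

*Proof of Proposition 2.4.* We start from $(B_0)$. Suppose that $(B_k)$ holds and $b_{k+1}>0$. Let $k'$ be the largest index with $b_{k'}=b_{k+1}$. Then $k'>k$, and $k'$ is a gap because $b_N<0$. Lemmas 2.10 and 2.9 give $(B_{k'})$.

After finitely many steps we reach a gap $k$ with $b_{k+1}\le0$. Lemma 2.10 then gives $(A_\sigma)$ with $\sigma<0$. Take $O$ and $\varepsilon'$ from Lemma 2.8. Since $\Gamma\subset S$, there are a large $n$ and a point $x\in O$ with $w_n(x)\le\varepsilon'$. The successive predecessors of $x$ stay in $O$, and $w_n$ tends to zero along them. This is impossible, since $\inf w_n>0$. ∎

### 2.3. Existence

*Proof of Theorem 1.1(i).* Uniqueness follows from comparison. For existence it is enough to treat a constant datum $F\ge\|f\|_\infty$, whose solution is a supersolution for $f$.

Every bounded solution with datum $tF$, $0\le t\le1$, satisfies $\mathcal Lu\le F$. If $\mu>0$, it also satisfies $\|u\|_1\le F|\Omega|/\mu$. By Proposition 2.4, all these solutions are bounded by one constant $C_*$.

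Fix $n>C_*$, and let $u^t$ solve the problem with nonlinearity $h(\min\{s,n\})$ and datum $tF$. By uniqueness and the Hölder estimates, $t\mapsto\|u^t\|_\infty$ is continuous. It vanishes at $t=0$. It takes no value in $(C_*,n]$, because $u^t$ would then solve the untruncated problem. Hence $\|u^1\|_\infty\le C_*$, and $u^1$ is the required solution. ∎

*Proof of Theorem 1.2(i).* Take $\Lambda>\max\{\Lambda_0,\|u_0\|_\infty\}$ and $F=\|f\|_\infty+h(\Lambda)\|\operatorname{div}E\|_\infty$. Let $\bar u$ be the maximal solution of $\partial_t\bar u+\mathcal L\bar u=F$ with initial and boundary value $\Lambda$.

The constant $\Lambda$ is a subsolution, so $\bar u\ge\Lambda$. Comparison with time translates then gives $\partial_t\bar u\ge0$. Therefore $\mathcal L\bar u(t)\le F$ for every $t>0$. The function $\bar u-\Lambda$ solves a problem of the form (1.2), with nonlinearity $h(\Lambda+s)-h(\Lambda)$ and a source between $0$ and $2F$. Hence $\|\bar u(t)-\Lambda\|_1\le2F|\Omega|t$.

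By Proposition 2.4, $\bar u$ is bounded on bounded time intervals, so it is global. If no critical element is attracting, the $L^1$ bound is not needed and $\bar u$ is uniformly bounded. Since $0\le u\le\bar u$, the same holds for $u$.

In the last case $\bar u(t)$ increases to a bounded stationary supersolution $\bar u_\infty\ge u_0$. If $f=f(x)$, the solutions of (1.2) with initial data $0$ and $\bar u_\infty$ are monotone in time and enclose $u$. Both converge to the unique bounded steady state. The convergence is uniform by the Hölder estimates. ∎

### 2.4. Nonexistence and blow-up

We first record a Lyapunov function near an attracting element $\Gamma$. Let $d=\operatorname{dist}(\cdot,\Gamma)$. Choose $T$ such that $d(\Phi_T(x))^2\le\frac12d(x)^2$ near $\Gamma$, and put
$$V_1(x)=\int_0^Td(\Phi_s(x))^2\,ds .$$
Near $\Gamma$ this function is $C^2$, and
$$cd^2\le V_1\le Cd^2,\qquad E\cdot\nabla V_1\le-\tfrac12d^2 .\tag{2.12}$$

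**Proposition 2.11.** *Let $\Gamma$ be a critical element with $2q<\nu(\Gamma)$. Let $U\Subset\Omega$ be an open neighbourhood of $\Gamma$, and let $\mu\ge0$. There is $\Lambda_1>\Lambda_0$ with the following property. For every $t_1>0$ there is $\Lambda_2$ such that no continuous function $u$ on $[0,t_1]\times\overline U$ satisfies*
$$u\ge\Lambda_1,\qquad u(0,\cdot)\ge\Lambda_2,\qquad\partial_tu+\mathcal Lu+\mu u\ge0\ \text{ classically in }(0,t_1]\times U .$$

*Proof.* Suppose that such a function exists.

**Case 1: $\Gamma$ is not attracting.** Then $2q<N-D(\Gamma)$. Take $T$, $\kappa$, $a$, $Q$ from Lemma 2.3. By scaling,
$$z_\delta(s,y)=\delta a(s)+\tfrac12Q(s)y\cdot y$$
satisfies $\mathcal Pz_\delta=\kappa z_\delta$ for every $\delta>0$. Choose $r$ such that $\{d\le r\}\subset U$. Let $w=W(u)$ and $\delta(t)=\kappa'(t_1-t)$, with $\kappa'>0$ small. Consider
$$z_{\delta(t)}(s,x-\gamma(s))-w(t,x)\qquad\text{for }0\le t\le t_1,\quad0\le s\le T,\quad|x-\gamma(s)|\le r .$$

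This function is positive for $|x-\gamma(s)|=r$ if $\Lambda_1$ is large, because $Q>0$. It is positive for $t=0$ if $W(\Lambda_2)<\kappa't_1\min a$. It is negative for $t=t_1$ and $x=\gamma(s)$. So it vanishes for the first time at some $t\in(0,t_1)$, at a point with $y=x-\gamma(s)$ and $|y|<r$. Moreover $s>0$, because $\gamma(T)=\gamma(0)$ and $z_\delta(T,\cdot)<z_\delta(0,\cdot)$. At this point
$$w=z_\delta,\quad\nabla w=Qy,\quad D^2w\le Q,\quad\partial_sz_\delta\le E(\gamma(s))\cdot\nabla w,\quad-\partial_tw\le\kappa'a(s).$$

We also have $c|y|^2\le w\le W(\Lambda_1)$. Therefore, with $o(1)\to0$ as $\Lambda_1\to\infty$,
$$\mathcal Nw\ge\mathcal Pz_\delta-o(1)w=(\kappa-o(1))w .$$
On the other hand, (2.2) gives
$$\mathcal Nw\le\frac w{q(w)}\Big(-\partial_tw+\frac{\mu u}{h(u)}\Big)\le(C\kappa'+o(1))w .$$
This is a contradiction if $\kappa'$ is small and $\Lambda_1$ is large. Neither choice depends on $t_1$.

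**Case 2: $\Gamma$ is attracting.** Choose $\theta>0$ with $2q<2+2/\theta<N-\dim\Gamma+2$. Then $d^{-2/\theta}$ is locally integrable, and $h(u)\ge u^{1+\theta}$ if $\Lambda_1$ is large.

Let $\psi=(\eta-V_1)^+$ near $\Gamma$ and $\psi=0$ elsewhere, with $\eta$ so small that $\psi$ has compact support in $U$. By (2.12),
$$E\cdot\nabla\psi^2\ge d^2\psi,\qquad\operatorname{div}(M\nabla\psi^2)\ge-C\psi .$$
Put $I(t)=\int u\psi^2$ and $J(t)=\int u\psi$, so that $I\le CJ$. Testing with $\psi^2$ and using Hölder's inequality, we get
$$I'\ge\int u^{1+\theta}d^2\psi-CJ\ge cJ^{1+\theta}-CJ\ge cI^{1+\theta}-C .$$
If $\Lambda_2$, and hence $I(0)$, is large, then $I$ cannot stay finite up to time $t_1$. ∎

In the next two proofs $U$ is the neighbourhood in the statement. We fix $\zeta\in C_c^\infty(U\cap\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on a smaller open neighbourhood $U'$ of $\Gamma$. We apply Proposition 2.11 in $U'$, and we may assume $\Lambda_2\ge2\Lambda_1$.

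*Proof of Theorem 1.2(ii).* For $K$ large, $2\Lambda_1\zeta-Kt$ is a subsolution of (1.2) with $f=0$. Put $t_1=\Lambda_1/K$, and take the corresponding $\Lambda_2$. The solution with $u_0=\Lambda_2\zeta$ and $f=0$ satisfies $u\ge\Lambda_1$ in $U'$ for $t\le t_1$, as long as it exists. By Proposition 2.11 it cannot remain bounded on $[0,t_1]$. By comparison, the solutions with larger data blow up as well. ∎

*Proof of Theorem 1.1(ii).* Suppose first that $2q<\nu(\Gamma)$, and take $t_1=1$. Choose a smooth $f_0\ge0$, supported in $U$, with
$$f_0\ge\mathcal L(\Lambda_2\zeta)+\mu\Lambda_2\zeta .$$
Let $\lambda=\max f_0$. A bounded solution for some $f\ge\lambda$ in $U$ is a supersolution for $f_0$, so it yields a bounded solution $u$ for $f_0$. By comparison, $u\ge\Lambda_2\zeta$. Regarded as a function constant in time, $u$ contradicts Proposition 2.11.

Now let $\mu=0$ and let $\Gamma$ be attracting. By (2.1), $h(s)\ge s^{1+\theta}-C$ on $[0,\infty)$ for some $\theta>0$. Take an integer $l\ge2$ with $(l-1)(1+\theta)\ge l$. Take a nontrivial $0\le\chi\in C_c^\infty((0,\eta))$, with $\eta$ small. Define
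$$\varphi(x)=\int_{V_1(x)}^\infty\chi(t)^l\,dt\quad\text{near }\Gamma,\qquad\varphi=0\quad\text{elsewhere}.$$
Then $0\le\varphi\in C^2_c(U\cap\Omega)$. By (2.12),
$$E\cdot\nabla\varphi\ge c\chi(V_1)^l,\qquad|\operatorname{div}(M\nabla\varphi)|\le C\chi(V_1)^{l-1}.$$
Let $u\ge0$ be any distributional solution with $u,h(u)\in L^1_{\rm loc}(\Omega)$. Young's inequality gives
$$\int f\varphi=-\int u\operatorname{div}(M\nabla\varphi)-\int h(u)E\cdot\nabla\varphi\le C+\int\big(Cu\,\chi(V_1)^{l-1}-c\,u^{1+\theta}\chi(V_1)^l\big)\le C .$$
The constant does not depend on $u$ or $f$. So there is no solution if $f\ge\lambda$ in $U$ and $\lambda$ is large. ∎

*Proof of Corollary 1.3.* Clearly (a) implies (b). The last part of the previous proof shows that (b) implies (c). If (c) holds, every critical element has $\lambda_1>0$, hence $D(\Gamma)>1$ and $\nu(\Gamma)<N-1\le2\le2q$. Theorem 1.1(i) then gives (a). ∎
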